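# Germs of z-measures and the arithmetic of the Jack parameter

Claude

*Autonomous unpublished manuscript*

**Abstract.** For each $\alpha>0$, Kerov associated with a quadratic polynomial $f(x)=(x+u)(x+v)$ a central Markov chain on the Young graph with Jack multiplicities. This chain defines a probability measure $M_f$ on the Thoma simplex. We determine, for all $\alpha$, what the small Thoma parameters remember about $f$. The measures $M_f$ are pairwise singular, and their germs at zero obey a zero–one law. Two germs coincide if the polynomials differ by a translation from $\mathbb Z+\alpha\mathbb Z$, and are singular otherwise.

For rational $\alpha$, one measurable function of the germ recovers $f$ up to such a translation. For irrational $\alpha$ no such function exists, although the germs of inequivalent polynomials are still singular: every statistic of the germ has the same value for almost all $\operatorname{Re}u$. The proofs combine the first three moments of the transition distribution of an anisotropic Young diagram with an exact formula for the deletion of a row.

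## Introduction

Consider a Young diagram built of boxes of size $1\times\alpha$. Deleting its first row moves the origin of contents by $1$, and deleting its first column moves it by $\alpha$. The group
$$L=\mathbb Z+\alpha\mathbb Z$$
is discrete for rational $\alpha$ and dense for irrational $\alpha$. We show that this difference governs the fine structure of the $z$-measures.

The chains constructed in [8] depend on a polynomial $f(x)=(x+u)(x+v)$. Their normalized row and column lengths converge in law to a random point $(a_1\ge a_2\ge\cdots;\ b_1\ge b_2\ge\cdots)$ of the Thoma simplex, whose law we denote by $M_f$. For $\alpha=1$ these are the spectral measures of the generalized regular representations of the infinite symmetric group, and a main theorem of [10] states that they are pairwise singular.

We ask how much of this information is carried by the *germ* of the random point, that is, by its arbitrarily small coordinates with their labels forgotten. Let $\|P-Q\|_\varepsilon\in[0,1]$ be the total variation distance between the laws, under $P$ and $Q$, of the two sets $\{a_i:a_i<\varepsilon\}$ and $\{b_j:b_j<\varepsilon\}$. We prove the following for every $\alpha>0$.

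* The measures $M_f$ are pairwise singular (Theorem 6.3).
* If $g(x)=f(x+z)$ with $z\in L$, then $\|M_f-M_g\|_\varepsilon\to0$ as $\varepsilon\to0$. In all other cases $\|M_f-M_g\|_\varepsilon=1$ for every $\varepsilon$ (Theorem 7.2).
* For rational $\alpha$, the class of $f$ modulo $L$ is a measurable function of the germ. For irrational $\alpha$ it is not. In that case, averaging over $\operatorname{Re}u$ with any two probability densities gives measures whose distance $\|\cdot\|_\varepsilon$ tends to zero (Theorem 7.3).

The closest earlier work concerns $\alpha=1$ and, apart from [10], uses determinantal correlation functions. Borodin and Olshanski [1] computed the limiting process near zero, which is periodic in the parameters. Bufetov and Olshanski [3] related integer shifts of the parameters of the gamma kernel process to Palm measures. Bufetov and Qiu [4] proved a balanced rigidity property, which Corollary 7.4 parallels for all $\alpha$. We know of no results of this kind for general $\alpha$, and the irrational case has no counterpart at $\alpha=1$.

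Three ideas are borrowed. That deleting parts shifts a parameter is familiar from the Poisson–Dirichlet distributions [12]. The comparison of $z$-measures with a two-component log-gas comes from [2]. Loop equations and conditional laws are standard tools for log-gases [6], [5].

The paper has two limits. It makes no progress on the positivity conjectures for Jack functions, such as those of [13]. Also, for irrational $\alpha$ we leave open whether statistics in a *bounded* logarithmic window near zero merge for two individual values of $\operatorname{Re}u$.

Section 1 recalls the definitions. Section 2 contains two estimates for the growth process, and Section 3 the deletion formula. Sections 4 and 5 prove the zero–one law. In Section 6 we recover $f$ from a typical point, and in Section 7 we classify the germs.

## 1. The z-measures and the Thoma simplex

Fix $\alpha>0$ and put $\theta=1/\alpha$. The content of a box $\square=(i,j)$ is $c(\square)=(j-1)\alpha-(i-1)$. A box of a diagram has two hook lengths,
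$$h=\alpha\cdot\mathrm{arm}+\mathrm{leg}+1,\qquad h'=\alpha(\mathrm{arm}+1)+\mathrm{leg}.$$
If $\square$ can be added to $\lambda$, set
$$p(\lambda,\square)=\prod_{\rm ver}\frac{h'}{h'+1}\ \prod_{\rm hor}\frac{h}{h+\alpha},\tag{1.1}$$
where the products run over the boxes of $\lambda$ above $\square$ and to the left of $\square$, respectively. By [8, Corollary 5.5 and Lemma 7.2],
$$\sum_\square p(\lambda,\square)=1,\qquad \sum_\square p(\lambda,\square)\,c(\square)=0,\qquad \sum_\square p(\lambda,\square)\,c(\square)^2=\alpha|\lambda|.\tag{1.2}$$

(1.3) **Definition.** A real polynomial $f(x)=x^2+sx+t=(x+u)(x+v)$ is *admissible* if $\inf_{x\in L}f(x)>0$. We put $\tau=\theta t$ and $f_z(x)=f(x+z)$.

The admissible polynomials form the principal series $v=\bar u\notin\mathbb R$ and, for rational $\alpha$, also the complementary series. On $L$, the ratio $f(x)/(1+x^2)$ lies between two positive constants. If $f$ is admissible, so are $f_z$ for $z\in L$ and $f+\eta$ for $\eta\ge0$. Below, $f$ is always admissible, and $C$ denotes constants that may depend on $\alpha$ and $f$.

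Kerov's chain $\varnothing=\lambda^0\subset\lambda^1\subset\cdots$ adds the box $\square$ to a diagram $\lambda$ with $n$ boxes with probability
$$\frac{f(c(\square))\,p(\lambda,\square)}{\alpha(n+\tau)}.\tag{1.4}$$
Denote its law by $\mathrm{Prob}_f$. By [8, Corollaries 6.10 and 7.7], the chain is central and $\lambda^n$ has the distribution
$$M_f^{(n)}(\lambda)=\frac{n!}{(\tau)_n}\,W_f(\lambda),\qquad W_f(\lambda)=\prod_{\square\in\lambda}\frac{f(c(\square))}{h(\square)h'(\square)}.\tag{1.5}$$
Transposing diagrams replaces $(\alpha,f(x))$ by $(\theta,\theta^2f(-\alpha x))$ and preserves $\tau$. Every statement about rows therefore has a counterpart for columns.

The Thoma simplex $\Omega$ consists of pairs $\omega=(a;b)$ of nonincreasing nonnegative sequences with $\sum a_i+\sum b_j\le1$. It is compact under coordinatewise convergence. Symmetric functions are evaluated on $\Omega$ by
$$p_1=1,\qquad p_k=\sum a_i^k+(-\theta)^{k-1}\sum b_j^k\quad(k\ge2).$$
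Let $P_\lambda$ be the Jack function with parameter $\alpha$. We use the main result of [9], together with the approximation established in its proof; see also [2].

(1.6) **Theorem (Kerov, Okounkov, Olshanski).** *The symmetric functions are dense in $C(\Omega)$, and $P_\lambda\ge0$ on $\Omega$. Each $\omega\in\Omega$ defines a central chain $\mathrm{Prob}^\omega$ whose finite-dimensional distributions are continuous in $\omega$. There is a unique probability measure $M_f$ on $\Omega$ with $\mathrm{Prob}_f=\int\mathrm{Prob}^\omega\,M_f(d\omega)$. It satisfies*
$$\int P_\lambda\,dM_f=\frac{\theta^n}{(\tau)_n}\prod_{\square\in\lambda}\frac{f(c(\square))}{h(\square)},\qquad n=|\lambda|.\tag{1.7}$$
*The law of $(\lambda_i/n;\ \lambda'_j/n)$ under $M_f^{(n)}$ converges weakly to $M_f$.*

It is convenient to multiply all coordinates by an independent variable $\delta$ with the gamma distribution of shape $\tau$. This gives a measure $\widetilde M_f$ on the cone
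$$\widetilde\Omega=\Big\{(a;b;\delta):\ \sum a_i+\sum b_j\le\delta\Big\},$$
where now $p_1=\delta$. For $r\ge0$,
$$\int P_\lambda\,e^{-r\delta}\,d\widetilde M_f=\theta^n(1+r)^{-n-\tau}\prod_{\square\in\lambda}\frac{f(c(\square))}{h(\square)}.\tag{1.8}$$

## 2. The first row and the remainder of a random diagram

We show that the first row has positive frequency and that little mass lies outside the first few rows and columns.

(2.1) **Lemma.** *Almost surely under $M_f$, we have $a_1>0$ and $b_1>0$.*

*Proof.* Let $\lambda_1=\ell$. The $j$-th box of the first row has $h\ge(\ell-j)\alpha+1$. For the box that extends this row, (1.1) therefore gives $p(\lambda,\square)\ge1/(\ell\alpha+1)$. So the first row grows with probability at least $g(\ell)/(n+\tau)$, where
$$g(\ell)=\frac{f(\ell\alpha)}{\alpha(\ell\alpha+1)}=\ell+O(1),\qquad g(\ell)>0.$$
Choose $0<\kappa<\min g$ and put $\Psi(\ell)=\prod_{m<\ell}(1-\kappa/g(m))$. This is of order $(\ell+1)^{-\kappa}$. One step of the chain gives
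$$\mathbb E\,\Psi(\lambda_1^{n+1})\le\Big(1-\frac{\kappa}{n+\tau}\Big)\,\mathbb E\,\Psi(\lambda_1^n).$$
Hence $\mathbb E\,(n/\lambda_1^n)^\kappa\le C$, and Theorem 1.6 yields $\int a_1^{-\kappa}\,dM_f<\infty$. The claim for $b_1$ follows by transposition. ∎

Row $i$ of the quadrant has exactly one box with content in $[0,\alpha)$, namely $(i,\lceil\theta(i-1)\rceil+1)$. Let $N(\lambda)$ be the number of these boxes that belong to $\lambda$. They are the ones in rows $1,\dots,N(\lambda)$.

(2.2) **Lemma.** *Almost surely $\sum a_i+\sum b_j=1$. Moreover, $S=\sum\sqrt{a_i}+\sum\sqrt{b_j}$ belongs to $L^2(M_f)$.*

*Proof.* Since (1.5) is a probability distribution for $f+\alpha/2$ as well,
$$\mathbb E\prod_{\square\in\lambda^n}\Big(1+\frac{\alpha}{2f(c(\square))}\Big)=\frac{(\tau+1/2)_n}{(\tau)_n}\le C\sqrt{n+1}.$$
All factors exceed $1$, and those with $c(\square)\in[0,\alpha)$ exceed a constant $\rho>1$. Thus
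$$\pi_n:=\mathrm{Prob}_f\{N(\lambda^n)\ge k\}\le C\rho^{-k}\sqrt{n+1}.\tag{2.3}$$

Fix $k\ge1$ and put $k'=\lceil\theta k\rceil$. Let $\mu$ be the diagram obtained from $\lambda$ by deleting $k$ rows and $k'$ columns. The contents of its boxes in $\lambda$ exceed their contents in $\mu$ by $z=k'\alpha-k\in[0,\alpha)$. If $N(\lambda)<k$, then $\mu$ is empty and cannot grow at the next step.

For a box $\square$ that can be added to $\lambda$ and enlarges $\mu$, we have $p(\lambda,\square)\le p(\mu,\square)$. Indeed, the additional factors in (1.1) are less than $1$. Applying (1.2) to $\mu$, we see that $\mu$ grows with probability at most $(|\mu|+\theta f(z))/(n+\tau)$.

Let $m_n$ be the expectation of $|\mu|$ at time $n$. We obtain
$$\frac{m_{n+1}}{n+1+\tau}\le\frac{m_n}{n+\tau}+\frac{C\pi_n}{(n+\tau)(n+1+\tau)}.$$
Summing with (2.3) gives $m_n\le C\rho^{-k}(n+\tau)$. By Theorem 1.6,
$$\int\Big(1-\sum_{i\le k}a_i-\sum_{j\le k'}b_j\Big)\,dM_f\le C\rho^{-k}.$$
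This proves the first claim. It also shows that $\int a_i\,dM_f$ and $\int b_j\,dM_f$ decay exponentially, so Minkowski's inequality proves the second. ∎

In particular, $\delta=\sum a_i+\sum b_j$ almost surely under $\widetilde M_f$, and we may omit $\delta$ from the list of coordinates.

## 3. Deleting a row or a column

Let $\mathsf R\omega$ and $\mathsf C\omega$ be obtained from $\omega$ by deleting $a_1$ and $b_1$, respectively.

(3.1) **Theorem.** *Put $\sigma=\theta(s-1)$ and $K=\Gamma(\theta)/(\Gamma(\theta u)\Gamma(\theta v))$. Under $\widetilde M_f$, the pair $(X,\omega')=(a_1,\mathsf R\omega)$ has the law*
$$K\,X^{\sigma-1}e^{-X}\prod_i\Big(1-\frac{a_i'}{X}\Big)^{2\theta}\prod_j\Big(1+\frac{\theta b_j'}{X}\Big)^{-2}\mathbf 1_{X>a_1'}\;dX\;\widetilde M_{f_{-1}}(d\omega').\tag{3.2}$$

*Proof.* For $0<\epsilon<1$, consider the probability distribution
$$M_f^\epsilon(\lambda)=\epsilon^\tau(1-\epsilon)^{|\lambda|}W_f(\lambda)$$
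on all diagrams. By (1.5) and Theorem 1.6, the point $\epsilon\lambda=(\epsilon\lambda_i;\epsilon\lambda_j';\epsilon|\lambda|)$ converges in law to $\widetilde M_f$ as $\epsilon\to0$.

Write $\lambda=(\ell,\mu)$, where $\ell$ is the first row. The polynomial $f_{-1}$ has the parameter $\tau-\sigma$ in place of $\tau$. Separating the factors of the first row in $W_f(\lambda)$, we find
$$M_f^\epsilon(\lambda)=M^\epsilon_{f_{-1}}(\mu)\cdot\epsilon^\sigma(1-\epsilon)^\ell\,\frac{(\theta u)_\ell(\theta v)_\ell}{(\theta)_\ell\,\ell!}\;Q(\ell,\mu).\tag{3.3}$$
Here $Q(\ell,\mu)$ is the ratio of the hook products of the first row without and with $\mu$ below it. The box $(1,j)$ has leg $\mu_j'$, so telescoping down each column gives
$$Q(\ell,\mu)=\prod_{\square\in\mu}\Big(1+\frac1{\alpha\ell-c(\square)}\Big)^{-1}\Big(1+\frac1{\alpha\ell-c(\square)+1-\alpha}\Big)^{-1}\le1.$$
The ratio of Pochhammer symbols in (3.3) is asymptotic to $K\ell^{\sigma-1}$. The constant $K$ is finite and positive because $f$ is positive on $L$.

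Suppose that $\epsilon\mu\to(a';b';\delta')$ and $\epsilon\ell\to X>a_1'$. Then $\epsilon\sum_{\square\in\mu}\delta_{\epsilon c(\square)}$ converges weakly to
$$\nu=\theta\sum_i\mathrm{Leb}_{[0,\alpha a_i']}+\sum_j\mathrm{Leb}_{[-b_j',0]}+\Big(\delta'-\sum a_i'-\sum b_j'\Big)\delta_0.$$
To see this, treat the first $k$ rows and columns by Riemann sums. All other boxes have contents in $[-\mu_{k+1}',\alpha\mu_{k+1}]$, and we let $k\to\infty$. It follows that
$$Q(\ell,\mu)\longrightarrow\exp\Big(-2\int\frac{\nu(dy)}{\alpha X-y}\Big).$$
By Lemma 2.2, $\nu$ has no atom at zero for $\widetilde M_{f_{-1}}$-almost every $\omega'$. The limit then equals the double product in (3.2).

Now integrate against (3.3) a continuous function with compact support in the open set $\{X>a_1'\}$. The sum over $\ell$ is a Riemann sum, bounded uniformly in $\epsilon$ and $\mu$, and it converges whenever $\epsilon\mu$ does. The extended continuous mapping theorem shows that (3.2) is the law of $(X,\omega')$ on this open set.

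It remains to exclude $a_1=a_2$. For fixed $\eta>0$, formula (3.3) and the bound $Q\le1$ give
$$M_f^\epsilon\{\eta<\epsilon\ell<1/\eta,\ \ \epsilon(\ell-\mu_1)<\eta'\}\le C_\eta(\eta'+\epsilon).$$
These conditions are open. Letting $\epsilon\to0$ and then $\eta'\to0$, we get $\widetilde M_f\{a_1=a_2>0\}=0$. The event $a_1=0$ is null by Lemma 2.1. ∎

Let $\mathcal X$ be the space of pairs of strictly decreasing, positive, summable sequences.

(3.4) **Corollary.** *The measures $M_f$ and $\widetilde M_f$ are concentrated on $\mathcal X$. For $i,j\ge0$, the image of $\widetilde M_f$ under $\mathsf R^i\mathsf C^j$ is equivalent to $\widetilde M_{f_{j\alpha-i}}$.*

*Proof.* The integral of (3.2) over $X$ is a strictly positive density with respect to $\widetilde M_{f_{-1}}$. The transposed statement relates $\mathsf C$ to $f_\alpha$. Iterating gives the second claim. The first follows because $a_1>a_2$ and $b_1>b_2$ almost surely for every admissible polynomial. ∎

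## 4. Germs and loop equations

Let $\pi_\varepsilon:\mathcal X\to\mathcal X$ delete all coordinates that are at least $\varepsilon$.

(4.1) **Definition.** A Borel subset of $\mathcal X$, or a Borel function on $\mathcal X$, is a *germ event*, or a *germ function*, if it is invariant under $\mathsf R$ and $\mathsf C$.

The $\sigma$-algebras generated by the maps $\pi_\varepsilon$ decrease as $\varepsilon\downarrow0$. Their intersection consists exactly of the germ events.

Regard $\omega\in\mathcal X$ as a system of charged particles. Place a particle of charge $e=1$ at each point $x=a_i$, and one of charge $e=-\alpha$ at each point $x=-\theta b_j$. Then $p_k=\sum e\,x^k$ for all $k\ge1$.

Theorem 3.1 and its transpose now take the same form. The outermost particle of charge $e$ contributes a constant times
$$|x|^{\theta(es-e^2)-1}\exp(-ex)\prod_{x'}(1-x'/x)^{2\theta ee'},$$
and deleting it replaces $s$ by $s-2e$.

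Call the first $m$ particles of each sign *outer* and the others *inner*. Iterating, we find that given $\mathsf R^m\mathsf C^m\omega$, the outer particles have density proportional to
$$\prod_{x\ \rm outer}|x|^{\theta(es-e^2)-1}\exp(-ex)\prod_{\{x,x'\}\ \rm outer}\Big|\frac1x-\frac1{x'}\Big|^{2\theta ee'}\prod_{\substack{x\ \rm outer\\ x'\ \rm inner}}\Big|1-\frac{x'}x\Big|^{2\theta ee'}.\tag{4.2}$$
The domain is determined by the ordering of the particles of each sign.

Let $D_k$ be the derivation of the algebra of symmetric functions defined by $D_kp_m=m\,p_{m+k}$.

(4.3) **Lemma.** *Let $A$ be a germ event, let $r>0$, and write $\langle F\rangle=\int_AF\,e^{-r\delta}\,d\widetilde M_f$. For every symmetric function $F$ and every $k\ge1$,*
$$(1+r)\,\langle p_{k+1}F\rangle=\Big\langle D_kF+F\Big(\theta\sum_{j=1}^{k-1}p_jp_{k-j}+(\theta s+k-\theta k)\,p_k\Big)\Big\rangle.\tag{4.4}$$

*Proof.* Take a smooth function $0\le\chi\le1$ with compact support in $\mathbb R\setminus\{0\}$. Put $\psi(x)=\chi(x)x^{k+1}$ and $g(x)=\psi(x)/x^2$.

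Let $E_m$ be the event that all inner particles lie in the component of $\mathbb R\setminus\operatorname{supp}\chi$ containing zero. Both $A$ and $E_m$ depend only on the inner particles. On $E_m$, the flow of the vector field $\psi$ fixes the inner particles and preserves the domain of (4.2).

Change variables by this flow and differentiate at time zero. With $\Phi=Fe^{-r\delta}$, we obtain
$$\int_{A\cap E_m}\Big(\sum_x\psi(x)\,\partial_x\Phi+V\Phi\Big)\,d\widetilde M_f=0,$$
where
$$V=\sum_x\Big[\psi'(x)+\big(\theta(es-e^2)-1\big)\frac{\psi(x)}x-e\,\psi(x)\Big]+2\theta\sum_{\{x,x'\}}ee'\,xx'\,\frac{g(x)-g(x')}{x-x'}.\tag{4.5}$$
The differentiation is legitimate: for a fixed inner configuration, $V$, $\Phi$ and the derivative of $\Phi$ along the flow are bounded.

Let $\chi$ run through a sequence with $|x\chi'(x)|\le C$ that eventually equals $1$ on each compact subset of $\mathbb R\setminus\{0\}$. Then $|g(x)|\le|x|^{k-1}$ and $|g'(x)|\le C|x|^{k-2}$. For $|x'|\le|x|$ it follows that
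$$\Big|xx'\,\frac{g(x)-g(x')}{x-x'}\Big|\le C|x'|\,|x|^{k-1}\le C\delta^{k-1}\sqrt{|xx'|}.$$
Hence the integrand is bounded, uniformly in $m$ and $\chi$, by $(1+S^2)e^{-r\delta}$ times a polynomial in $\delta$. This bound is integrable by Lemma 2.2. We may therefore let $m\to\infty$ and then $\chi\to1$.

In the limit, the derivative of $\Phi$ is $(D_kF-r\,p_{k+1}F)e^{-r\delta}$. The two sums in (4.5) become
$$\sum_x(k-\theta e^2)x^k+\theta s\,p_k-p_{k+1}\qquad\text{and}\qquad\theta\sum_{j=1}^{k-1}p_jp_{k-j}-\theta(k-1)\sum_xe^2x^k.$$
Both charges satisfy $1-\theta e^2=(1-\theta)e$, and (4.4) follows. ∎

## 5. The zero–one law

The equations (4.4) involve $s$ but not $t$. We use this to express all integrals over a germ event through a single function of one variable. For a germ event $A$, put $1+r=e^w$ and
$$H(w)=e^{\tau w}\int_Ae^{-r\delta}\,d\widetilde M_f,\qquad w>0.$$
The function $H$ and each of its derivatives are bounded, since
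$$\int(e^w\delta)^j\,e^{-r\delta}\,d\widetilde M_f=(\tau)_j\,e^{-\tau w}.$$

(5.1) **Lemma.** *For every diagram $\lambda$ with $n$ boxes,*
$$\langle P_\lambda\rangle=\frac{\theta^ne^{-(n+\tau)w}}{\prod_{\square\in\lambda}h(\square)}\ \prod_{\square\in\lambda}\Big(f(c(\square))-\alpha\frac d{dw}\Big)H(w).\tag{5.2}$$

*Proof.* Equation (4.4) lowers the degree of any monomial containing some $p_{k+1}$ with $k\ge1$. By induction, $\langle P_\lambda\rangle$ is a linear combination of the numbers $\langle p_1^j\rangle$, with coefficients depending only on $\alpha$, $s$, $r$ and $\lambda$.

Put $Z(w)=\langle1\rangle$. Since $\langle p_1^j\rangle=(-d/dr)^jZ$, we have $\langle P_\lambda\rangle=\mathcal D_\lambda Z$ for a linear differential operator $\mathcal D_\lambda$ that depends on neither $t$ nor $A$.

To identify this operator, take $A=\mathcal X$ and replace $t$ by any $t'\ge t$. Then $Z=e^{-\theta t'w}$, and (1.8) gives
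$$\mathcal D_\lambda Z=\frac{\theta^ne^{-nw}}{\prod h(\square)}\prod_{\square\in\lambda}\Big(c(\square)^2+s\,c(\square)-\alpha\frac d{dw}\Big)Z.$$
Two differential operators that agree on infinitely many exponentials coincide, so this formula holds for every $Z$. Substituting $Z=e^{-\tau w}H$ gives (5.2). ∎

(5.3) **Theorem.** *Every germ event has $\widetilde M_f$-probability $0$ or $1$.*

*Proof.* Write $\partial=d/dw$ and $\kappa_\square=\alpha/f(c(\square))>0$. Since $P_\lambda\ge0$, Lemma 5.1 shows that
$$\prod_{\square\in\lambda}(1-\kappa_\square\partial)\,H\ge0\qquad\text{for every }\lambda.$$

Any $\kappa_\square$ in this inequality may be replaced by a smaller nonnegative number. Indeed, let $G$ and $G'$ be bounded, and suppose that $(1-\kappa\partial)G\ge0$. Then
$$G(w)=\int_0^\infty(G-\kappa G')(w+\kappa y)\,e^{-y}\,dy\ge0.$$
For $0\le\kappa'\le\kappa$, the function $(1-\kappa'\partial)G$ is a convex combination of $G$ and $(1-\kappa\partial)G$, and so is nonnegative.

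The infinitely many boxes with content in $[0,\alpha)$ satisfy $\kappa_\square\ge\kappa_0$ for some $\kappa_0>0$. Choose $\lambda$ containing $m$ of them. Replace the corresponding numbers $\kappa_\square$ by $\kappa_0$, and all the others by zero. We get
$$(1-\kappa_0\partial)^mH\ge0\qquad\text{for all }m\ge0.$$
In other words, $e^{-w/\kappa_0}H(w)$ is completely monotone.

The complement of $A$ is also a germ event, so $e^{-w/\kappa_0}(1-H(w))$ is completely monotone too. By Bernstein's theorem, these two functions are Laplace transforms of positive measures. The sum of the two measures is the point mass at $1/\kappa_0$, so each is a multiple of it. Hence $H$ is constant, and letting $w\to0$ gives $H=\widetilde M_f(A)$.

Comparing (5.2) with (1.8), we now have
$$\int_AP_\lambda\,e^{-r\delta}\,d\widetilde M_f=\widetilde M_f(A)\int P_\lambda\,e^{-r\delta}\,d\widetilde M_f$$
for all $\lambda$ and all $r>0$. By uniqueness of the Laplace transform in $\delta$, and density of the symmetric functions in $C(\Omega)$, the measures $\mathbf 1_A\widetilde M_f$ and $\widetilde M_f(A)\widetilde M_f$ coincide. Evaluating them on $A$ gives $\widetilde M_f(A)=\widetilde M_f(A)^2$. ∎

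## 6. Recovering the parameters

By (1.2) and (1.4), the box added at time $n$ has a content $c$ such that, given the past,
$$\mathbb E\,\frac1{f(c)}=\frac{\theta}{n+\tau},\qquad\mathbb E\,\frac c{f(c)}=0.$$
Both conditional second moments are at most $C/(n+\tau)$, because $1/f(x)$ and $x^2/f(x)$ are bounded on $L$. Since $\sum1/(n\log^2n)<\infty$, the strong law for martingales gives, almost surely,
$$\frac1{\log n}\sum_{\square\in\lambda^n}\frac1{f(c(\square))}\to\theta,\qquad\frac1{\log n}\sum_{\square\in\lambda^n}\frac{c(\square)}{f(c(\square))}\to0.\tag{6.1}$$

(6.2) **Lemma.** *A path in the Young graph satisfies (6.1) for at most one admissible polynomial.*

*Proof.* Suppose that it satisfies (6.1) for $f$ and for $g\ne f$. The difference $g-f$ has degree at most one. By (6.1), the sums of $(g-f)/f$ and of $(g-f)/g$ over the contents of $\lambda^n$ differ by $o(\log n)$. Thus
$$\sum_{\square\in\lambda^n}\frac{(g-f)^2}{fg}\big(c(\square)\big)=o(\log n).$$

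Let $N=N(\lambda^n)$. All boxes of $\lambda^n$ lie in the first $N$ rows or the first $\lceil\theta N\rceil$ columns. The sum of $1/f(c)$ along any row or column is at most $C$. The first limit in (6.1) therefore forces $N\ge C^{-1}\log n$ for large $n$.

Choose $y\ge0$ so that $g-f$ has no zero in $[y,y+\alpha]$. The diagram $\lambda^n$ contains the box $(N,\lceil\theta(N-1)\rceil+1)$. Hence each of its rows $i\le N-y$ contains a box with content in $[y,y+\alpha)$. Each such box contributes at least a fixed positive amount to the displayed sum, whose terms are all nonnegative. This is a contradiction. ∎

(6.3) **Theorem.** *There is a Borel map $\hat f$ from $\Omega$ to the set of admissible polynomials such that $\hat f(\omega)=f$ for $M_f$-almost all $\omega$, for every admissible $f$. In particular, the measures $M_f$ are pairwise singular.*

*Proof.* Let $E_f$ be the set of paths satisfying (6.1). The set
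$$\{(f,\omega):\ \mathrm{Prob}^\omega(E_f)=1\}$$
is Borel, and its projection to $\Omega$ is injective by Lemma 6.2. By the Lusin–Souslin theorem [7, Theorem 15.1], it is the graph of a Borel map $\hat f$ defined on a Borel subset of $\Omega$. Extend $\hat f$ by a constant elsewhere. Finally,
$$\int\mathrm{Prob}^\omega(E_f)\,M_f(d\omega)=\mathrm{Prob}_f(E_f)=1,$$
so $\hat f=f$ almost surely under $M_f$. ∎

Extend $\hat f$ to $\mathcal X$ by normalizing the sum of the coordinates to one. Corollary 3.4 then gives, $\widetilde M_f$-almost surely,
$$\hat f(\mathsf R^i\mathsf C^j\omega)=f_{j\alpha-i}\qquad\text{for all }i,j\ge0.\tag{6.4}$$

## 7. Classification of the germs

We first return from the cone to the simplex.

(7.1) **Lemma.** *The measures $M_f$, $\widetilde M_f$ and $\widetilde M_{f_z}$ for $z\in L$ all agree on germ events.*

*Proof.* By Corollary 3.4, $\widetilde M_f$ and $\widetilde M_{f_{j\alpha-i}}$ have the same null germ events for $i,j\ge0$. Any two elements of $L$ can be brought to a common value by adding elements of this form. So all the measures $\widetilde M_{f_z}$ have the same null germ events, and by Theorem 5.3 they agree on germ events.

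By (3.2), the law of $(\delta,\mathsf R\omega)$ under $\widetilde M_f$ is absolutely continuous with respect to $\mathrm{Leb}\otimes\widetilde M_{f_{-1}}$. Hence, for some $r>0$, the image of $M_f$ under $\omega\mapsto\mathsf R(r\omega)$ is absolutely continuous with respect to $\widetilde M_{f_{-1}}$. Dilations preserve the measure class of $\widetilde M_{f_{-1}}$, so we may take $r=1$.

Thus a germ event that is null for $\widetilde M_{f_{-1}}$ is null for $M_f$. Apply this to a given germ event or to its complement. ∎

For probability measures $P,Q$ on $\mathcal X$, the number $\|P-Q\|_\varepsilon$ is the total variation distance between their images under $\pi_\varepsilon$. Apply the reverse martingale theorem to the densities of $P$ and $Q$ with respect to $P+Q$. It shows that $\|P-Q\|_\varepsilon$ decreases, as $\varepsilon\downarrow0$, to the supremum of $|P(A)-Q(A)|$ over germ events $A$.

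(7.2) **Theorem.** *Let $\alpha>0$, and let $f$ and $g$ be admissible.*

(i) *Every germ event has $M_f$-probability $0$ or $1$.*

(ii) *If $g=f_z$ for some $z\in\mathbb Z+\alpha\mathbb Z$, then $M_f$ and $M_g$ agree on germ events, and $\|M_f-M_g\|_\varepsilon\to0$.*

(iii) *Otherwise there is a germ event $A$ with $M_f(A)=1$ and $M_g(A)=0$, and $\|M_f-M_g\|_\varepsilon=1$ for every $\varepsilon>0$.*

*Proof.* Parts (i) and (ii) follow from Theorem 5.3 and Lemma 7.1.

For (iii), let $A_f$ be the set of $\omega\in\mathcal X$ such that $\hat f(\mathsf R^i\mathsf C^j\omega)$ belongs to the countable orbit $\{f_z:z\in L\}$ whenever both $i$ and $j$ are sufficiently large. This is a germ event, and different orbits give disjoint events. By (6.4) and Lemma 7.1, $M_f(A_f)=1$ and $M_g(A_g)=1$. ∎

Part (iii) separates any two orbits. Whether all orbits can be separated at once depends on $\alpha$. Note that the discriminant $s^2-4t=(u-v)^2$ is constant on each orbit.

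(7.3) **Theorem.** *For every $\alpha$, there is a germ function that equals $(u-v)^2$ almost surely under each $M_f$.*

(i) *If $\alpha$ is rational, there is also a germ function with values in the circle $\mathbb R/2L$ that equals $u+v\bmod 2L$ almost surely under each $M_f$. These two functions determine the orbit of $f$.*

(ii) *Let $\alpha$ be irrational. Fix $y>0$, and write $M_x$ for the measure with $u=x+iy$ and $v=x-iy$. For every real germ function $T$ there is a constant $T_0$ such that*
$$M_x\{T=T_0\}=1\qquad\text{for Lebesgue-almost every }x.$$
*In particular, no germ function determines the orbit. For any two probability densities $\varrho_1,\varrho_2$ on $\mathbb R$,*
$$\Big\|\int M_x\,\varrho_1(x)\,dx-\int M_x\,\varrho_2(x)\,dx\Big\|_\varepsilon\longrightarrow0\qquad(\varepsilon\to0).$$

*Proof.* Let $I$ be a Borel function on admissible polynomials that is constant on orbits. Assign to $\omega$ the eventual value of $I(\hat f(\mathsf R^i\mathsf C^j\omega))$ as $i,j\to\infty$, and a fixed value if there is none. This is a germ function. By (6.4) and Lemma 7.1, it equals $I(f)$ almost surely under $M_f$.

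Take $I$ to be the discriminant and, for rational $\alpha$, also the class of $s$ modulo $2L$. This proves the first assertion and (i).

For (ii), the map $x\mapsto M_x$ is weakly continuous by (1.7). Hence $x\mapsto M_x(A)$ is Borel for each germ event $A$. By Theorem 7.2, this function takes only the values $0$ and $1$, and every element of $L$ is a period. Since $L$ is dense, its convolution with any continuous compactly supported function is constant. The function itself is therefore constant almost everywhere.

Applying this to the events $\{T\le q\}$ with $q\in\mathbb Q$ gives the statement about $T$. Each orbit contains only countably many values of $x$, so $T$ cannot determine the orbit. Finally, the two mixtures agree on every germ event, and their distance tends to zero. ∎

By Theorem 7.2(iii), the words "almost every" in (ii) cannot be replaced by "every".

The same distinction appears when $f$ is known and one tries to count the large coordinates from the small ones. Let $n_+$ and $n_-$ be the numbers of coordinates $a_i\ge\varepsilon$ and $b_j\ge\varepsilon$, respectively.

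(7.4) **Corollary.** *Under $\widetilde M_f$, the total charge $n_+-\alpha n_-$ is almost surely a function of $\pi_\varepsilon\omega$. If $\alpha$ is irrational, then so are $n_+$ and $n_-$ separately. If $\alpha$ is rational, neither of them is.*

*Proof.* We have $\pi_\varepsilon\omega=\mathsf R^{n_+}\mathsf C^{n_-}\omega$. By (6.4),
$$\hat f(\pi_\varepsilon\omega)=f_{\alpha n_--n_+},$$
which determines the charge. For irrational $\alpha$, the charge determines both integers.

Let $\alpha=p/q$ with positive integers $p,q$. By Corollary 3.4, the map $\mathsf R^p\mathsf C^q$ preserves the measure class of $\widetilde M_f$. The event $\{a_p\ge\varepsilon,\ b_q\ge\varepsilon\}$ has positive probability. On this event the map leaves $\pi_\varepsilon\omega$ unchanged, while it lowers $n_+$ by $p$ and $n_-$ by $q$. Hence neither number is almost surely a function of $\pi_\varepsilon\omega$. ∎
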